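\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\redu}{\mathrm{red}}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
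\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Splittings, Heights and Group Actions]{Frobenius Splittings and Heights of Varieties with a Linearly Reductive Group Action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a linearly reductive group scheme over an algebraically closed field of characteristic $p>0$, acting on a normal variety $X$ with quotient pair $(Y,\Delta)$. For diagonalizable $G$ without $p$-torsion, Achinger, Ilten and S\"u\ss{} proved that $X$ is $F$-split or $F$-regular exactly when $(Y,\Delta)$ is, and they left the case of $p$-torsion open. We show that the equivalence then fails, give a necessary and sufficient criterion in its place, and deduce that it does hold for complete $X$. For smooth $G$ we prove that all quasi-$F^e$-split and quasi-$F$-regular heights of $X$ and $(Y,\Delta)$ agree. Counterexamples show that the hypotheses on $G$ cannot be weakened.
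\end{abstract}

\maketitle

\section{Introduction}
Fix an algebraically closed field $k$ of characteristic $p>0$. A variety $X$ is \emph{$F$-split} if $\CO_X$ is a direct summand of $F_*\CO_X$ \cite{MR}. It is (globally) \emph{$F$-regular} if for each effective divisor $E$ some map $\CO_X\to F^e_*\CO_X(E)$ splits \cite{SS}. These conditions form the first level of an infinite hierarchy. Using Witt vectors of length $n$, one obtains the \emph{$n$-quasi-$F^e$-split} and \emph{$n$-quasi-$F$-regular} varieties and pairs of Yobuko \cite{Yob} and Tanaka, Witaszek and Yobuko \cite{TWY}; see Definition \ref{defn:quasi}. The least possible $n$ is called a \emph{height}.

We are concerned here with how these properties pass between a variety and its quotient by a group. Let a diagonalizable group scheme act effectively on a normal variety $X$, and let $Y$ be the quotient of the locus of finite stabilizers. The \emph{quotient pair} is $(Y,\Delta)$, with
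\[
\Delta=\sum_{P\subset Y}\Bigl(1-\frac{1}{\mu(P)}\Bigr)P
\]
and $\mu(P)$ the order of the generic stabilizer over the prime divisor $P$. Extending work of Watanabe on graded rings \cite{Wat}, Achinger, Ilten and S\"u\ss{} proved that $X$ is $F$-split ($F$-regular) if and only if $(Y,\Delta)$ is, provided that the group has no $p$-torsion \cite[Theorem 4.1]{AIS}. They left open whether this proviso is needed \cite[Remark 4.9]{AIS}.

We settle that question and extend their theorem to all heights. The quotient pair can be defined for every linearly reductive group scheme, with no assumption on the existence of a quotient (\S\ref{sec:actions}).

\begin{mainthm}[Theorems \ref{thm:heights} and \ref{thm:torsion}, Corollaries \ref{cor:smooth} and \ref{cor:complete}]
Let a linearly reductive group scheme $G$ act effectively on a normal variety $X$, with quotient pair $(Y,\Delta)$.
\begin{enumerate}
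\item Suppose that $G$ is smooth, and let $n,e\geq1$. Then $X$ is $n$-quasi-$F^e$-split ($n$-quasi-$F$-regular) if and only if $(Y,\Delta)$ is.
\item Suppose that $H^0(X,\CO_X)^G=k$, for example that $X$ is complete. Then $X$ is $F$-split ($F$-regular) if and only if $(Y,\Delta)$ is.
\item Suppose that $G$ is diagonalizable, possibly with $p$-torsion. Then $X$ is $F$-split if and only if
\[
\Bigl(Y,\ \Delta+\frac{1}{p-1}\div(h^p)\Bigr)
\]
is $F$-split for every $h\in H^0(X,\CO_X)$ such that $h^p$ is invariant and the weight zero part of $h$ is $1$. Moreover, $X$ is $F$-regular if and only if $X$ is $F$-split and $(Y,\Delta)$ is $F$-regular.
\end{enumerate}
\end{mainthm}

The theorem of \cite{AIS} is the diagonalizable case of (1) with $n=1$. It is also contained in (3), since without $p$-torsion the only $h$ is $1$. The hypotheses above are needed, in the following strong sense.

\begin{thm}[Propositions \ref{prop:nonsmooth}, \ref{prop:nonreductive} and \ref{prop:height}]\label{thm:sharp}
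Let $G$ be an affine group scheme of finite type over $k$.
\begin{enumerate}
\item[(a)] If $G$ is not smooth, there is a $G$-torsor $X\to Y$ of normal varieties with $Y$ $F$-regular and $X$ not $F$-split.
\item[(b)] If $G$ is not linearly reductive, there is a $G$-torsor $X\to Y$ of smooth varieties with $H^0(X,\CO_X)=k$, such that $X$ is $F$-regular and $Y$ is not.
\item[(c)] For every $p$ there is a normal projective $\mu_p$-variety which is not $n$-quasi-$F$-split for any $n$, although its quotient pair is $2$-quasi-$F$-regular.
\end{enumerate}
\end{thm}

Thus the equivalence of \cite{AIS} holds for all actions of $G$ precisely when $G$ is smooth and linearly reductive. It holds for all actions without non-constant invariants precisely when $G$ is linearly reductive. By (c), part (2) does not extend to higher heights. We do not give an analogue of (3) for $n\geq2$.

Some special cases were known. For $e=1$, the correspondence between a log Fano pair and its orbifold cone is \cite[Theorem 7.17]{KTTWYY2}, and certain multigraded rings are treated in \cite[\S3]{KTY}. We take the grading on Witt vectors from these papers. Finite covers are studied in \cite{TWY}; see also \cite{KTTWYY3,TY} for Fano varieties and graded rings. With $p$-torsion, descent from $X$ to $(Y,\Delta)$ is noted in \cite[Remark 4.9]{AIS}. Ascent along finite local extensions, under hypotheses on the trace, is due to Carvajal-Rojas \cite{CR} and Carvajal-Rojas and St\"abler \cite{CRS}, and the case of finite $G$ in (2) is close to their results. Vial \cite[Theorem B]{Via}, building on work with Krah, proves ascent of $F$-regularity along finite covers that are torsors in codimension one and have no new global functions. His theorem also gives (b) for finite $G$.

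In \S\ref{sec:actions} we describe the action in codimension one and define the quotient pair, and \S\ref{sec:frob} recalls the splitting conditions. Part (1) is proved in \S\ref{sec:heights}, and parts (2) and (3) in \S\ref{sec:torsion}. The counterexamples occupy \S\ref{sec:counter}. We close in \S\ref{sec:special} with Cox rings and actions of complexity one.

\section{Group Actions and Quotient Pairs}\label{sec:actions}
A \emph{prevariety} is an integral $k$-scheme of finite type, and a \emph{variety} is a separated prevariety. A \emph{$G$-variety} is a normal variety with a $G$-action such that no non-trivial subgroup scheme acts trivially. An open subset is \emph{big} if its complement has codimension at least two. Passing to a big open subset affects none of the properties we study (Remark \ref{rem:codim}). The valuation of a prime divisor $D$ is denoted by $\nu_D$.

\subsection{Diagonalizable groups}\label{ss:setup}
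Let $H=\spec k[M]$ be diagonalizable, so that $H$ is smooth exactly when $M$ has no $p$-torsion. Let $X$ be an $H$-variety.

\begin{lemma}\label{lemma:cover}
The union of the $H$-stable affine open subsets of $X$ is big. It equals $X$ if $H$ is connected.
\end{lemma}
\begin{proof}
Stability of an open subset only involves $H_\redu=T\times\Pi$, where $T$ is a torus and $\Pi$ is finite. Let $X'$ be the union of the $\Pi$-stable affine open subsets. By Chow's lemma and normality, $X$ has a big quasi-projective open subset. The intersection of its $\Pi$-translates lies in $X'$, so $X'$ is big. Now $T$ acts on the normal variety $X'/\Pi$, which is covered by $T$-stable affine open subsets \cite{Sum}. Take their preimages.
\end{proof}

We replace $X$ by this union. Let $X^\circ$ be the locus of finite stabilizers. As in \cite[\S2]{AIS}, there is an affine geometric quotient $\pi:X^\circ\to Y$ onto a normal prevariety. Write $\pi_*\CO_{X^\circ}=\mcA=\bigoplus_{u\in M}\mcA_u$. Locally on $Y$, the weights of the homogeneous units of $\mcA$ have finite index in $M$. We may therefore fix a free subgroup $\Lambda\subset M$ of finite index such that $\mcA_u$ is locally generated by a unit for all $u\in\Lambda$. For an $M$-graded ring $A$ put $A^\Lambda=\bigoplus_{u\in\Lambda}A_u$. Then $\pi$ is a finite morphism followed by the torus bundle $\spec_Y\mcA^\Lambda\to Y$.

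Put $L=k(Y)$. The generic fibre of $\pi$ is the spectrum of $\mcL=\bigoplus_{u\in M}L_u$, where $L_u$ is the one-dimensional $L$-vector space of rational semi-invariants of weight $u$. We write $f_u$ for the components of $f\in\mcL$.

Let $P\subset Y$ be a prime divisor and $0\neq f\in L_u$. Choose $N>0$ with $Nu\in\Lambda$ and a unit $t$ of weight $Nu$ near the generic point of $P$, and set $v_P(f)=\nu_P(f^N/t)/N$. On semi-invariants, the valuation of each component of $\pi^{-1}(P)$ is a positive multiple of $v_P$. So for a $\QQ$-divisor $C=\sum c_PP$ and a semi-invariant $f$,
\begin{equation}\label{eqn:sections}
\div f+\pi^*C\geq0\ \text{ on }X^\circ\quad\Longleftrightarrow\quad v_P(f)\geq-c_P\ \text{ for all }P.
\end{equation}
The character group of the generic stabilizer of a prime divisor $D\subset X$ is $M$ modulo the weights of the semi-invariants that are units along $D$. This group is
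\begin{equation}\label{eqn:stab}
\nu_D(\text{non-zero semi-invariants})/\nu_D(L^*).
\end{equation}
Hence the values of $v_P$ form the group $\frac{1}{\mu(P)}\ZZ$, with $\mu(P)$ and $\Delta$ as in the introduction. If $H$ is smooth, then $\pi^{-1}(P)_\redu$ has a homogeneous ideal, so that
\begin{equation}\label{eqn:mult}
\pi^*P=\mu(P)\cdot\pi^{-1}(P)_\redu.
\end{equation}
We regard $\pi^*C$ as a divisor on $X$ by taking closures.

Let $B$ be the sum of the prime divisors $D$ contained in $X\setminus X^\circ$. For such a $D$ the group \eqref{eqn:stab} is infinite. Thus $\nu_D(L^*)=0$, and $\nu_D$ equals $\rho_D(u)$ on $L_u\setminus\{0\}$ for a non-zero homomorphism $\rho_D:M\to\ZZ$. In the coordinate ring of a stable affine open subset meeting $D$, invert all homogeneous elements not vanishing on $D$. The result is $\bigoplus_{\rho_D(u)\geq0}L_u$. There the terms with $\rho_D>0$ span a non-zero prime ideal contained in the ideal of $D$, so the two ideals coincide. In particular the ideal of $D$ is homogeneous and $\rho_D$ is surjective.

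By spreading out, a big open subset of $X$ is covered by \emph{charts} $\spec A$ of the following two types. Here $U=\spec A_0\subset Y$ is sufficiently small, and the $t_i$ are semi-invariants whose weights form a basis of $\Lambda$.
\begin{enumerate}
\item[(I)] $A=\mcA(U)$, with $A^\Lambda=A_0[t_1^{\pm1},\dots,t_r^{\pm1}]$.
\item[(II)] $A=\bigoplus_{\rho_D(u)\geq0}\mcA_u(U)$ for a component $D$ of $B$, with $A^\Lambda=A_0[t_1,t_2^{\pm1},\dots,t_r^{\pm1}]$.
\end{enumerate}
In both cases $A$ is finite over $A^\Lambda$. Inverting $t_1$ in a chart of type II gives one of type I.

The next lemma will handle divisors that are not $H$-stable.

\begin{lemma}\label{lemma:dominate}
Let $E$ be an effective divisor on $X$. There are an effective divisor $C$ on $Y$, an integer $b\geq0$, a homomorphism $\ell:M\to\ZZ$ and $f\in\mcL$, such that $\ell$ is positive on all weights of $f-1$ and
\[
E\leq\div f+\pi^*C+bB.
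\]
\end{lemma}
\begin{proof}
Since $\mcL$ is finite over $\mcL^\Lambda$, the ideal of $E$ in $\mcL$ contains a non-zero $f\in\mcL^\Lambda$. Choose $\ell$ injective on the weights of $f$, and divide $f$ by the term on which $\ell$ is smallest. Then $E\leq\div f$ on $\spec\mcL$. Every prime divisor missing $\spec\mcL$ lies in $B$ or over a prime divisor of $Y$.
\end{proof}

\subsection{Linearly reductive groups}\label{ss:linred}
By Nagata's theorem \cite[IV, \S3, 3.6]{DG}, an affine group scheme $G$ of finite type is linearly reductive if and only if $G^0$ is diagonalizable and $\Pi=G/G^0$ has order prime to $p$. Let $X$ be a $G$-variety for such a $G$, and let $(Y',\Delta')$ be its quotient pair for $G^0$. The group $\Pi$ acts on this pair.

Restrict the valuations of the prime divisors of $Y'$ to $k(Y')^\Pi$, and let $Y$ be a normal variety with this function field whose prime divisors give exactly these valuations. To construct $Y$, start from a normal projective model, extract the finitely many missing divisors by normalized blow-ups, and delete the finitely many superfluous ones. For a prime divisor $P\subset Y$ put
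\[
\mu(P)=\max_{P'} r(P')\mu(P'),
\]
where $P'\subset Y'$ runs over the prime divisors above $\nu_P$ and $r(P')$ is the ramification index. This defines $\Delta$, and we call $(Y,\Delta)$ the quotient pair of $X$. For a $G$-torsor over a variety $Y$ it is $(Y,0)$. For diagonalizable $G$, orders of stabilizers multiply, and we recover a separation of the pair of \S\ref{ss:setup} in the sense of \cite[\S6]{AIS}.

Let $g:Y''\to Y$ be the normalization in $k(Y')$. The prime divisors of $Y''$ and of $Y'$ give the same valuations. Assigning to each valuation the largest coefficient it has in $\Delta'$ defines a divisor $\Delta''$ on $Y''$. The Hurwitz formula reads
\begin{equation}\label{eqn:hurwitz}
K_{Y''}+\Delta''=g^*(K_Y+\Delta).
\end{equation}

\section{Preliminaries on Frobenius and Witt Vectors}\label{sec:frob}
We always write $q=p^e$. Let $X$ be a normal prevariety. For a $\QQ$-divisor $D$, let $W_n\CO_X(D)$ be the sheaf of Witt vectors $(a_0,\dots,a_{n-1})$ over $k(X)$ with $\div a_i+p^iD\geq0$. The Verschiebung $V$ filters this coherent $W_n\CO_X$-module, with quotients $F^i_*\CO_X(\lfloor p^iD\rfloor)$ for $0\leq i<n$. We write $[a]=(a,0,\dots,0)$.

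Let $W_n\omega_X$ be the dualizing sheaf of the $W_n(k)$-scheme $(X,W_n\CO_X)$. It satisfies Serre's condition $S_2$, and its subsheaf annihilated by $VW_n\CO_X$ is $\omega_X$. Choose a non-zero rational section $\theta$ of $\omega_X$ and put $K_X=\div\theta$.

\begin{defn}[\cite{TWY}]\label{defn:quasi}
Let $\Gamma$ be an effective $\QQ$-divisor with $\lfloor\Gamma\rfloor=0$.
\begin{enumerate}
\item An \emph{$(n,e)$-splitting} of $(X,\Gamma)$ is a $W_n\CO_X$-linear map
\[
\alpha:F^e_*W_n\CO_X\bigl(q(K_X+\Gamma)\bigr)\to W_n\omega_X
\]
with $\alpha(1)=\theta$ at the generic point. The pair is \emph{$n$-quasi-$F^e$-split} if it has one.
\item The pair is \emph{$n$-quasi-$F$-regular} if for each effective divisor $E$ there is a rational $\epsilon>0$ such that $(X,\Gamma+\epsilon E)$ is $n$-quasi-$F^e$-split for all $e$. It is \emph{quasi-$F$-regular} if this holds for some $n$.
\end{enumerate}
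\end{defn}

This is the definition of \cite{TWY} twisted by $K_X$. It is independent of $\theta$. An $(n,e)$-splitting yields one for every smaller $\Gamma$, for every smaller $e$ (compose with $F$), and for every open subset. If $e=1$, then $V(x)\alpha(y)=\alpha(pxy)=V(xy)\theta=0$, so $\alpha$ takes values in $\omega_X$. Thus $X$ is $n$-quasi-$F$-split if and only if there is a linear map $F_*W_n\CO_X\to\CO_X$ with $1\mapsto1$, as in \cite{Yob}.

As in \cite{AIS}, a pair is \emph{$F$-split} if $\CO_X\to F_*\CO_X(\lceil(p-1)\Gamma\rceil)$ splits. It is \emph{$F$-regular} if for each effective $E$ the map $\CO_X\to F^e_*\CO_X(\lceil(q-1)\Gamma\rceil+E)$ splits for some $e$. A $(1,e)$-splitting is a retraction of $\CO_X\to F^e_*\CO_X(\lfloor q\Gamma\rfloor)$. Since $F$-regularity survives small perturbations of $\Gamma$ \cite[Corollary 6.1]{SS}, it is the same as $1$-quasi-$F$-regularity. The divisor $\Delta$ of a quotient pair satisfies
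\[
\lfloor q\Delta\rfloor=\lceil(q-1)\Delta\rceil.
\]
So for $(Y,\Delta)$, being $1$-quasi-$F$-split means being $F$-split, and in the definition of $F$-regularity one may take any sufficiently large $e$.

\begin{rem}\label{rem:codim}
By the $S_2$ property, a map defined at the generic point is an $(n,e)$-splitting as soon as it is regular in codimension one. Hence the notions above depend only on the function field, on the valuations of the prime divisors, and on the largest coefficient of $\Gamma$ at each valuation. In particular $(Y',\Delta')$ and $(Y'',\Delta'')$ in \S\ref{ss:linred} are interchangeable.
\end{rem}

\begin{rem}\label{rem:last}
Let $\alpha:F^e_*W_n\CO_X(D)\to W_n\omega_X$ be non-zero. Restricting $\alpha$ to the last step of the $V$-filtration on which it does not vanish, we get a non-zero $\CO_X$-linear map $F^{e+j}_*\CO_X(\lfloor p^jD\rfloor)\to\omega_X$ for some $0\leq j<n$.
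\end{rem}

\section{Smooth Groups and Heights}\label{sec:heights}
We keep the notation of \S\ref{ss:setup} and assume that $M$ has no $p$-torsion. Let $\Gamma$ be an $H$-stable effective $\QQ$-divisor on $X$ with $\lfloor\Gamma\rfloor=0$. The fibres of $\pi$ are orbits, so $\Gamma|_{X^\circ}=\pi^*\Gamma_Y$ for some $\Gamma_Y$. By \eqref{eqn:mult} we have $\lfloor\Delta+\Gamma_Y\rfloor=0$.

\begin{thm}\label{thm:heights}
For all $n,e\geq1$, the pair $(X,\Gamma)$ is $n$-quasi-$F^e$-split ($n$-quasi-$F$-regular) if and only if $(Y,\Delta+\Gamma_Y)$ is.
\end{thm}

We first put gradings on everything in sight. By assumption, $M$ embeds in $M[1/p]=M\otimes\ZZ[1/p]$. For an $M$-graded ring $A$ and $\lambda\in M[1/p]$, set
\[
W_n(A)_\lambda=\{(a_0,\dots,a_{n-1})\mid a_i\in A_{p^i\lambda}\},
\]
where $A_\lambda=0$ for $\lambda\notin M$. The polynomials defining the Witt operations are isobaric, so these are subgroups and weights add under multiplication. The map $\bigoplus_\lambda W_n(A)_\lambda\to W_n(A)$ is bijective, because on the $i$-th quotient of the $V$-filtration it becomes $\bigoplus_\lambda A_{p^i\lambda}\to A$. Thus $W_n(A)$ is graded, with weights in $p^{1-n}M$ and weight zero part $W_n(A_0)$.

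In the same way, for an $H$-stable $\QQ$-divisor $D$, the sections of $W_n\CO_X(D)$ on a chart form a graded submodule of $W_n(\mcL)$. We grade $F^e_*N$ by $(F^e_*N)_\lambda=N_{q\lambda}$, which makes it a graded module if $N$ is one.

Now let $A$ be a chart and put $\tilde A=\bigoplus_{\lambda\in\Lambda}W_n(A)_\lambda$. With $\tilde t_i=[t_i]$, this ring is
\[
W_n(A_0)[\tilde t_1^{\pm1},\dots,\tilde t_r^{\pm1}]\quad\text{in type I},\qquad
W_n(A_0)[\tilde t_1,\tilde t_2^{\pm1},\dots,\tilde t_r^{\pm1}]\quad\text{in type II}.
\]
It is smooth over $W_n(A_0)$. Its module of relative top forms is $I\cdot\xi$, where $\xi=\pm\,d\log\tilde t_1\wedge\dots\wedge d\log\tilde t_r$, and where $I=\tilde A$ in type I and $I=\tilde t_1\tilde A$ in type II. Fixing the sign by an orientation of $\Lambda$ makes $\xi$ independent of the chart. The $V$-filtration shows that $W_n(A)$ is finite over $\tilde A$. Duality for smooth and for finite morphisms \cite{Har} now gives
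\begin{equation}\label{eqn:dual}
W_n\omega_A=\Hom_{\tilde A}\bigl(W_n(A),\ W_n\omega_{A_0}\otimes_{W_n(A_0)}I\bigr),
\end{equation}
compatibly with localization. So the modules $W_n\omega_A$ are graded submodules of their common localization $W_n\omega_\mcL$, whose weights lie in $p^{1-n}M$.

\begin{lemma}\label{lemma:dual}
\begin{enumerate}
\item Let $A$ be a chart of type I, or $A=\mcL$. Evaluation at $1$ identifies $(W_n\omega_A)_0$ with $W_n\omega_{A_0}$. For every graded $W_n(A)$-module $N$, restriction to $N_0$ is a bijection from the weight-preserving maps $N\to W_n\omega_A$ to $\Hom_{W_n(A_0)}(N_0,W_n\omega_{A_0})$.
\item Let $A$ be a chart of type II, attached to $D$. A homogeneous element of $W_n\omega_{A[1/t_1]}$ of weight $\lambda$ lies in $W_n\omega_A$ if $\rho_D(\lambda)>0$. On the other hand, $(W_n\omega_A)_0=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{eqn:dual} and adjunction, weight-preserving maps $N\to W_n\omega_A$ correspond to weight-preserving $\tilde A$-linear maps $N\to W_n\omega_{A_0}\otimes\tilde A$. Such a map kills $N_\lambda$ for $\lambda\notin\Lambda$. Since $\bigoplus_{\lambda\in\Lambda}N_\lambda=N_0\otimes_{W_n(A_0)}\tilde A$, it amounts to a map $N_0\to W_n\omega_{A_0}$. The case $N=W_n(A)$ is the first assertion.

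(2) View the element as a homomorphism via \eqref{eqn:dual}. The weights of $W_n(A)$ satisfy $\rho_D\geq0$, so its image lies in the part of $W_n\omega_{A_0}\otimes\tilde A[1/\tilde t_1]$ where $\rho_D>0$. That part is $W_n\omega_{A_0}\otimes I$. Finally, an element of $(W_n\omega_A)_0$ sends $1$ to $(W_n\omega_{A_0}\otimes I)_0=0$, so it vanishes by (1).
\end{proof}

Let $\theta$ be the rational form on $Y$ defining $K_Y$, viewed in $W_n\omega_L=(W_n\omega_\mcL)_0$. Lemma \ref{lemma:dual}(1) with $N=\mcL$ shows that $\theta$ is annihilated by $VW_n(\mcL)$. It is therefore also a rational section of $\omega_X$, and we use it to define $K_X$.

\begin{lemma}\label{lemma:canonical}
We have $K_X=\pi^*(K_Y+\Delta)-B$.
\end{lemma}
\begin{proof}
The module $\omega_\mcL$ is graded and torsion-free of rank one, and all non-zero homogeneous elements of $\mcL$ are units. So $\theta$ generates it, and it is enough to test semi-invariants $f$.

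Let $A$ be of type I and write $K_Y=\sum k_PP$. By Lemma \ref{lemma:dual}(1) with $N=fA$, we have $f\theta\in\omega_A$ if and only if $(fA)_0\,\theta\subset\omega_{A_0}$. Here $(fA)_0$ consists of the $g\in L$ with $\nu_P(g)\geq v_P(f)$ for all $P\subset U$. The condition is thus $\lceil v_P(f)\rceil\geq-k_P$, or equivalently
\[
v_P(f)\geq-k_P-\Bigl(1-\frac{1}{\mu(P)}\Bigr).
\]
By \eqref{eqn:sections} and \eqref{eqn:mult} this proves the formula on $X^\circ$. For a component $D$ of $B$, take a small chart of type II. By Lemma \ref{lemma:dual}(2), $\theta$ has a pole along $D$, whereas $f\theta$ is regular along $D$ when $\nu_D(f)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heights}]
Put $\mcN=F^e_*W_n\CO_X(q(K_X+\Gamma))$. By Lemma \ref{lemma:canonical} and \eqref{eqn:sections}, its weight zero part on the charts of type I is
\[
\mcN_0=F^e_*W_n\CO_Y\bigl(q(K_Y+\Delta+\Gamma_Y)\bigr).
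\]
Let $\alpha$ be an $(n,e)$-splitting of $(X,\Gamma)$. On each chart it is a finite sum of homogeneous maps. The weight-preserving component still sends $1$ to $\theta$, as both have weight zero. Its restriction to $\mcN_0$ is an $(n,e)$-splitting of $(Y,\Delta+\Gamma_Y)$.

Conversely, by Lemma \ref{lemma:dual}(1) an $(n,e)$-splitting of $(Y,\Delta+\Gamma_Y)$ extends uniquely to a weight-preserving map $\alpha:\mcN\to W_n\omega_X$ on $X^\circ$, and $\alpha(1)=\theta$. Each component $D$ of $B$ has negative coefficient in $K_X+\Gamma$. So on a chart of type II all weights of $\mcN$ satisfy $\rho_D>0$, and $\alpha$ is regular there by Lemma \ref{lemma:dual}(2). Hence $\alpha$ is a weight-preserving $(n,e)$-splitting of $(X,\Gamma)$.

We turn to quasi-$F$-regularity. If $(X,\Gamma)$ is $n$-quasi-$F$-regular, then so is the quotient: apply the above to $\Gamma+\epsilon\pi^*C$ for effective divisors $C$ on $Y$.

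Suppose that $(Y,\Delta+\Gamma_Y)$ is $n$-quasi-$F$-regular, and let $E$ be an effective divisor on $X$. Take $C,b,\ell,f$ from Lemma \ref{lemma:dominate}. Put $E'=\pi^*C+bB$, and let $d$ be the largest value of $\ell$ on the weights of $f$. By the first part we can choose $\epsilon=p^{-a}$ so small that $(X,\Gamma+\epsilon E')$ has a weight-preserving $(n,e)$-splitting $\alpha$ for every $e$, and also
\[
\epsilon d<p^{1-n},\qquad\lfloor\Gamma+\epsilon E\rfloor=0.
\]
It suffices to treat $e\geq a$. Put $m=q\epsilon$. Since $mE\leq\div f^m+mE'$, the formula $\alpha'(x)=\alpha([f^m]x)$ defines a map
\[
\alpha':F^e_*W_n\CO_X\bigl(q(K_X+\Gamma+\epsilon E)\bigr)\to W_n\omega_X.
\]

We claim that all weights $\lambda$ of $[f^m]-1\in W_n(\mcL)$ satisfy $0<\ell(\lambda)\leq md$. The function $f^m$ lies in the ring $\bigoplus_{\ell(u)\geq0}L_u$ and maps to $1$ in its quotient $\bigoplus_{\ell(u)=0}L_u$. Applying $W_n$ gives the lower bound. For the upper bound, write $f^m=\chi f'$ with $\chi$ a semi-invariant whose weight has $\ell=md$ and with $f'\in\bigoplus_{\ell(u)\leq0}L_u$, and use $[f^m]=[\chi][f']$.

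It follows that all weights of $\alpha([f^m]-1)$ satisfy $0<\ell\leq\epsilon d<p^{1-n}$. But on the weights of $W_n\omega_\mcL$ the form $\ell$ takes values in $p^{1-n}\ZZ$. So this element is zero, and $\alpha'(1)=\alpha(1)=\theta$. Thus $\alpha'$ is an $(n,e)$-splitting of $(X,\Gamma+\epsilon E)$.
\end{proof}

The group of components is dealt with by averaging; compare the results on finite covers in \cite{TWY}.

\begin{lemma}\label{lemma:tame}
In the situation of \S\ref{ss:linred}, the pair $(Y',\Delta')$ is $n$-quasi-$F^e$-split ($n$-quasi-$F$-regular) if and only if $(Y,\Delta)$ is.
\end{lemma}
\begin{proof}
We may replace $(Y',\Delta')$ by $(Y'',\Delta'')$, and $\Pi$ by the Galois group of $g$. By duality,
\[
g_*W_n\omega_{Y''}=\mathcal{H}om_{W_n\CO_Y}(g_*W_n\CO_{Y''},W_n\omega_Y).
\]
As $|\Pi|$ is invertible, equivariant maps from an equivariant module $\mcN$ to $W_n\omega_{Y''}$ correspond, via the trace, to maps $(g_*\mcN)^\Pi\to W_n\omega_Y$. Define $K_{Y''}$ by the invariant form $|\Pi|^{-1}g^*\theta$, whose trace is $\theta$. By \eqref{eqn:hurwitz}, the invariants of $W_n\CO_{Y''}(q(K_{Y''}+\Delta''))$ are $W_n\CO_Y(q(K_Y+\Delta))$. So equivariant $(n,e)$-splittings upstairs correspond to $(n,e)$-splittings downstairs. Any splitting upstairs becomes equivariant after averaging.

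The same argument applies to $\Delta+\epsilon C$ and $\Delta''+\epsilon g^*C$. This gives the claim on quasi-$F$-regularity, since $E\leq g^*g_*E$ for effective $E$.
\end{proof}

\begin{cor}\label{cor:smooth}
Part (1) of the Main Theorem holds.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:heights} to the torus $G^0$, and then Lemma \ref{lemma:tame}.
\end{proof}

\section{Groups with \texorpdfstring{$p$}{p}-Torsion}\label{sec:torsion}
We return to \S\ref{ss:setup}, now with $M$ arbitrary. Put $M[p]=\{w\in M\mid pw=0\}$ and
\[
S=\bigoplus_{w\in M[p]}H^0(X,\CO_X)_w.
\]
This is the ring of regular functions whose $p$-th power is invariant, and $S_0=H^0(Y,\CO_Y)$.

\begin{thm}\label{thm:torsion}
\begin{enumerate}
\item The variety $X$ is $F$-split if and only if $(Y,\Delta+\frac{1}{p-1}\div(h^p))$ is $F$-split for all $h\in S$ with $h_0=1$.
\item The variety $X$ is $F$-regular if and only if $X$ is $F$-split and $(Y,\Delta)$ is $F$-regular.
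\end{enumerate}
\end{thm}

We start from the correspondence of \cite[Remark 4.9]{AIS}, for which we include proofs. Call an additive map $\sigma$ \emph{$q^{-1}$-linear} if $\sigma(a^qf)=a\sigma(f)$. Choose non-zero elements $\chi_w\in L_w$. For a $q^{-1}$-linear map $\tau:L\to L$, define $\tilde\tau:\mcL\to\mcL$ by
\[
\tilde\tau(f)=\sum_{w\in M}\tau\bigl((\chi_w^{-q}f)_0\bigr)\chi_w.
\]
The sum is finite, and $\tilde\tau(L_u)\subset\bigoplus_{qw=u}L_w$. The map $\tilde\tau$ is characterized by
\begin{equation}\label{eqn:adjoint}
\bigl(a\,\tilde\tau(f)\bigr)_0=\tau\bigl((a^qf)_0\bigr)\qquad\text{for all }a,f\in\mcL.
\end{equation}
Hence it is $q^{-1}$-linear and independent of the $\chi_w$.

In the other direction, a $q^{-1}$-linear map $\sigma:\mcL\to\mcL$ yields $\tau=\bar\sigma:L\to L$, $g\mapsto\sigma(g)_0$. For this $\tau$ and $f\in L_u$ we have
\begin{equation}\label{eqn:invpart}
\tilde\tau(f)=\sum_{qw=u}\sigma(f)_w.
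\end{equation}
So if $\sigma$ maps a graded sheaf into $\CO_X$, then so does $\tilde\tau$. Likewise, $\sigma(1)=1$ implies $\tilde\tau(1)=1$.

\begin{lemma}\label{lemma:lift}
Let $C$ be an integral divisor on $Y$ and $0\leq b<q$ an integer. Then $\tilde\tau$ maps $\CO_X(\pi^*C+bB)$ into $\CO_X$ if and only if $\tau$ maps $\CO_Y(\lfloor q\Delta\rfloor+C)$ into $\CO_Y$.
\end{lemma}
\begin{proof}
Both sheaves on $X$ are graded in codimension one, so we may test on semi-invariants. A component $D$ of $B$ imposes no condition, since $\rho_D(qw)\geq-b$ forces $\rho_D(w)\geq0$.

Let $P\subset Y$ have coefficient $c$ in $C$, and write $v=v_P$ and $\mu=\mu(P)$. For a semi-invariant $f$, the components of $\tilde\tau(f)$ are the $\tau(g)\chi$, where $f=g\chi^q$ with $g\in L$ and $\chi$ semi-invariant. By \eqref{eqn:sections}, the condition over $P$ is that
\[
v(g)+qv(\chi)\geq-c\quad\Longrightarrow\quad v(\tau(g))+v(\chi)\geq0
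\]
for all such $g$ and $\chi$. It is unchanged on replacing $(g,\chi)$ by $(gy^q,\chi/y)$ with $y\in L^*$, so we may assume $0\leq v(\chi)<1$. The conclusion then says $v(\tau(g))\geq0$, and the premise is weakest for $v(\chi)=1-1/\mu$. We are left with
\[
v(g)\geq-c-\lfloor q(1-1/\mu)\rfloor\quad\Longrightarrow\quad v(\tau(g))\geq0,
\]
which is the asserted condition on $\tau$ at $P$.
\end{proof}

The element $\tilde\tau(1)$ has weight zero part $\tau(1)$, but it may have further components of $p$-power torsion weight. The following lemma lets us control them.

\begin{lemma}\label{lemma:test}
For every maximal ideal $\mfm\subset S$ there is $h\in S$ with $h_0=1$ and $(hs)_0\in\mfm$ for all $s\in\mfm$.
\end{lemma}
\begin{proof}
Put $\bar S=\bigoplus_wS_w/(\mfm\cap S_w)$. Since $S$ is integral over $S_0$, the ring $\kappa=\bar S_0$ is a field. A non-zero homogeneous element of $\bar S$ has $p$-th power in $\kappa^*$, so it is a unit. Hence $\bar S$ is finite-dimensional over $\kappa$, and $(a,s)\mapsto(as)_0$ is a perfect pairing on it. Choose a $\kappa$-linear form on $\bar S$ which sends $1$ to $1$ and kills the image of $\mfm$. It equals $s\mapsto(\bar hs)_0$ for some $\bar h$ with $\bar h_0=1$. Lift $\bar h$ componentwise.
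\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
(1) The pair attached to $h$ is $F$-split if and only if there is a map
\[
\tau:F_*\CO_Y(\lfloor p\Delta\rfloor)\to\CO_Y\qquad\text{with}\qquad\tau(h^p)=1.
\]
Let $\sigma$ be an $F$-splitting of $X$. By \eqref{eqn:invpart} and Lemma \ref{lemma:lift}, $\tau=\bar\sigma$ maps $\CO_Y(\lfloor p\Delta\rfloor)$ into $\CO_Y$. Moreover $\tau(h^p)=(h\sigma(1))_0=h_0=1$.

Now suppose that $X$ is not $F$-split. Then
\[
J=S\cap\{\sigma(1)\mid\sigma\in\Hom(F_*\CO_X,\CO_X)\}
\]
is a proper ideal of $S$. Choose a maximal ideal $\mfm\supset J$ and take $h$ from Lemma \ref{lemma:test}. For any $\tau:F_*\CO_Y(\lfloor p\Delta\rfloor)\to\CO_Y$, Lemma \ref{lemma:lift} gives $\tilde\tau(1)\in J$. By \eqref{eqn:adjoint},
\[
\tau(h^p)=\bigl(h\,\tilde\tau(1)\bigr)_0\in\mfm.
\]
So the pair attached to $h$ is not $F$-split.

(2) Suppose that $X$ is $F$-regular; in particular it is $F$-split. Given an effective divisor $C$ on $Y$, let $\sigma$ split $\CO_X\to F^e_*\CO_X(\pi^*C)$. By \eqref{eqn:invpart} and Lemma \ref{lemma:lift}, $\bar\sigma$ splits $\CO_Y\to F^e_*\CO_Y(\lfloor q\Delta\rfloor+C)$.

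For the converse, let $E$ be an effective divisor on $X$, and take $C,b,\ell,f$ from Lemma \ref{lemma:dominate}. Choose a splitting $\tau$ of $\CO_Y\to F^e_*\CO_Y(\lfloor q\Delta\rfloor+C)$, with $q$ larger than $b$ and than all values of $\ell$ on the weights of $f$. By Lemma \ref{lemma:lift}, $\sigma(x)=\tilde\tau(fx)$ defines a map $F^e_*\CO_X(E)\to\CO_X$. No weight of $f-1$ lies in $qM$, so
\[
\sigma(1)=\tilde\tau(1)=1+\sum_{w\neq0,\ qw=0}c_w,\qquad c_w\in L_w.
\]
By \eqref{eqn:invpart}, $X$ has an $F$-splitting $\phi$ with $\phi(L_u)\subset\bigoplus_{pw=u}L_w$. The iterate $\phi^j$ kills $L_w$ unless $w\in p^jM$. For large $j$ the group $p^jM$ has no $p$-torsion, and then $\phi^j(\sigma(1))=1$. Thus $\phi^j\circ\sigma$ splits $\CO_X\to F^{e+j}_*\CO_X(E)$.
\end{proof}

\begin{cor}\label{cor:complete}
Part (2) of the Main Theorem holds.
\end{cor}
\begin{proof}
Take $H=G^0$. The domain $S$ is integral over $S_0$, and $S_0$ is integral over $S_0^{G/G^0}=k$. So $S=k$, and the only function to be tested in Theorem \ref{thm:torsion} is $h=1$. Conclude with Lemma \ref{lemma:tame} for $n=1$.
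\end{proof}

\begin{rem}\label{rem:geometric}
Suppose that $S_0$ is finitely generated or that $k$ is uncountable. Then it is enough to test the pairs
\[
\Bigl(Y,\ \Delta+\sum_{i=1}^s\div(1-b_i^p)\Bigr),\qquad s\geq0,
\]
where the $b_i$ are regular semi-invariants whose weights are linearly independent in $M[p]$. Indeed, $S/\mfm=k$ in Lemma \ref{lemma:test}. Choose $b_i\equiv1\pmod\mfm$ whose weights form a basis for the group of weights of $\bar S$. Then $h=\prod_i(1+b_i+\dots+b_i^{p-1})=\prod_i(1-b_i)^{p-1}$ satisfies $h_0=1$ and $\bar h\bar b_i=\bar h$, so it has the property required there.
\end{rem}

\section{Counterexamples}\label{sec:counter}
\subsection{Non-smooth groups}
The failure of the equivalence is already visible on a surface.

\begin{ex}\label{ex:surface}
Let $X=\{z^p=1+x^{p+1}+y^{p+1},\ z\neq0\}$, with $\mu_p$ scaling $z$. This hypersurface has a single singular point, so it is normal. The action is free and $Y$ is an affine open subset of $\A^2$, hence $F$-regular. The test pair for $b_1=z$ is $(Y,\div(x^{p+1}+y^{p+1}))$, which is not $F$-split at the origin. So $X$ is not $F$-split.
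\end{ex}

\begin{prop}\label{prop:nonsmooth}
Let $G$ be a non-smooth affine group scheme of finite type. There is a $G$-torsor $X\to Y$ with $Y$ a smooth affine variety and $X$ a normal variety that is not $F$-split.
\end{prop}
\begin{proof}
Embed $G$ in $\GL_m$. Choose an affine neighbourhood $U$ of the base point in the smooth variety $\GL_m/G$, with \'etale coordinates $t_1,\dots,t_s$ vanishing at that point. Let $\tilde U\subset\GL_m$ be its preimage. Define $Y\subset U\times\A^{2s}$ and $X\subset\tilde U\times\A^{2s}$ by the equations
\[
x_i^{p+1}+y_i^{p+1}=t_i,\qquad i=1,\dots,s.
\]
Then $X\to Y$ is a $G$-torsor, and $Y$ is affine and \'etale over $\A^{2s}$. The map $X\to\tilde U$ is flat with irreducible generic fibre, so $X$ and $Y$ are irreducible. It is smooth away from the loci $x_i=y_i=0$, which have codimension two. Being a complete intersection, $X$ is therefore normal.

We use Fedder's criterion \cite{Fed}: the quotient of an $F$-finite regular local ring by a regular sequence $f_1,\dots,f_s$ is $F$-split if and only if $(f_1\cdots f_s)^{p-1}\notin\mfm^{[p]}$. At the identity of $\GL_m$, the $t_i$ form a regular sequence defining the non-reduced scheme $G$. Hence $(t_1\cdots t_s)^{p-1}\in\mfm^{[p]}$ there. At the point $(1,0,0)$ the equations of $X$ are congruent to the $t_i$ modulo $\mfm^{[p]}$, so $X$ is not $F$-split.
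\end{proof}

\subsection{Groups that are not linearly reductive}
The next result is in the spirit of Kemper's characterization of linearly reductive groups by their rings of invariants \cite{Kem}.

\begin{prop}\label{prop:nonreductive}
Let $G$ be an affine group scheme of finite type that is not linearly reductive. There is a $G$-torsor $X\to Y$ of smooth varieties such that $X$ is a big open subset of a projective space and $Y$ is not $F$-regular.
\end{prop}
\begin{proof}
Embed $G$ in $\SL_m$. It contains a subgroup scheme $N$ isomorphic to $\alpha_p$ or $\ZZ/p$ \cite[IV, \S3, 3.6--3.7]{DG}. Up to conjugation, $N$ lies in the first Frobenius kernel of $\SL_m$ or in $\SL_m(\FF_p)$. The Steinberg module $\mathrm{St}$ is projective over both of these \cite[II.10]{Jan}, \cite[Chapter 9]{Hum}. Thus $\mathrm{St}$ is free over the group algebra $k[s]/(s^p)$ of $N$, and every $G$-endomorphism of $\mathrm{St}$ has trace zero. Put $E=\End(\mathrm{St})$ and $\bar E=E/k\cdot\mathrm{id}$. Invariant linear forms on $E$ are given by the trace pairing with $G$-endomorphisms, so they all vanish on $\mathrm{id}$. Hence $E\to\bar E$ has no $G$-linear section.

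Let $R=\Hom(k^{m+1},k^m)$ and let $R^\circ$ be the big open subset of surjections. It is a $\GL_m$-torsor over $\PP^m$, so $R^\circ/G$ is a smooth variety. Set
\[
X=\{[a:b:c_1:c_2]\in\PP(R\oplus\bar E\oplus k^2)\mid a\in R^\circ,\ (c_1,c_2)\neq0\}.
\]
Each chart $X_i=\{c_i\neq0\}\cong R^\circ\times\bar E\times\A^1$ is a $G$-torsor over a vector bundle $Y_i$ on $R^\circ/G$. The $Y_i$ glue to a smooth variety $Y$, separated over $\PP^1$.

Consider $Z=\{(a,\psi,c)\in R^\circ\times E\times\A^1\mid\det\psi=0\}$. It is finite, flat and surjective over $X_1$, because characteristic polynomials are monic. It descends to a finite cover of $Y_1$. If $Y$ were $F$-regular, then $\CO_{Y_1}$ would be a summand of the structure sheaf of every finite cover \cite[Lemma 6.14]{BMP}. We would get an equivariant $\CO_{X_1}$-linear retraction $\CO_Z\to\CO_{X_1}$. Applying it to the coordinates of $\psi$ gives an equivariant morphism $X_1\to E$ lifting the projection to $\bar E$. This morphism extends to $R\times\bar E\times\A^1$. The linear part of its restriction to $0\times\bar E\times0$ is a $G$-linear section of $E\to\bar E$, a contradiction.
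\end{proof}

Such an $X$ is $F$-regular and has only constant regular functions, so this proves Theorem \ref{thm:sharp}(b).

\subsection{Heights in the presence of \texorpdfstring{$p$}{p}-torsion}
\begin{prop}\label{prop:height}
For every $p$ there is a projective $\mu_p$-variety $X$ which is not $n$-quasi-$F$-split for any $n$, and whose quotient pair is $2$-quasi-$F$-regular.
\end{prop}
\begin{proof}
Take the following form $g$ of degree $N$ in $m\geq2$ variables, together with the monomial $x^\gamma$:
\[
\begin{array}{lll}
p=2:& g=x_1^5+x_1^2x_2^3+x_2^5,& x^\gamma=x_1^2x_2^3;\\[2pt]
p=3:& g=x_1^4+x_1^2x_2^2-x_2^4,& x^\gamma=x_1^8x_2^8;\\[2pt]
p\geq5:& g=x_1^{p-1}+\dots+x_{p-2}^{p-1},& x^\gamma=x_1^{p-1}(x_1\cdots x_{p-2})^{p(p-1)}.
\end{array}
\]
In each case the origin is the only critical point of $g$, and $a=(p-1)N-pm$ is positive. The monomial $x^\gamma$ is not a $p$-th power, its exponents are less than $p^2$, and it occurs in $g^{(p-1)^2}=(g^p)^{p-2}g$ with non-zero coefficient.

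Grade $S=k[x_1,\dots,x_m,w,c_1,c_2]$ by $\deg x_i=p$, $\deg w=N$ and $\deg c_j=1$. Put $f=w^p+g$ and
\[
X=\Proj S[z]/(z^p-f),\qquad\deg z=N,
\]
with $\mu_p$ scaling $z$. For $s=z-w$, the homogeneous coordinate ring is $R[w,c_1,c_2]$ with $R=k[x,s]/(s^p-g)$. The hypersurface $R$ has an isolated singularity, so $R$ and $X$ are normal. On the big open subset $(c_1,c_2)\neq0$ one reads off the quotient pair $Y=\Proj S$, $\Delta=\frac{p-1}{p}\{f=0\}$.

\emph{The variety $X$ is not quasi-$F$-split.} It contains $\spec R\times\GG_m^2$ as an open subset, so by Theorem \ref{thm:heights} it suffices to treat $R$. Suppose that some linear map $F_*W_n(R)\to R$ sends $1$ to $1$. We may assume that it preserves degrees. As in Remark \ref{rem:last}, it yields a non-zero degree-preserving map $F^i_*R\to R$ with $i\geq1$. Since $\omega_R\cong R(a)$, duality identifies such maps with $R_{(1-p^i)a}$. This space is zero because $a>0$.

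\emph{The pair $(Y,\Delta)$ is $2$-quasi-$F$-regular.} Put $\Gamma=\frac{p-1}{p}\div f$ on $\spec S$. The group $\GG_m$ acts freely in codimension one, so by Theorem \ref{thm:heights} it suffices to treat $(\spec S,\Gamma)$. We first construct a $(2,1)$-splitting.

Grade $W_2(S)$ by $\frac1p\ZZ^{m+3}$ as in \S\ref{sec:heights}. Put $\eta=x^\gamma w^{p(p-1)}$, and let $\lambda$ be the weight of $V[\eta]$. It is not integral, and its entries lie in $[0,p)$. The ring $S$ acts on $F_*(W_2(S)/p)$, with $y\in S$ acting as $[y^p]$. The components whose weights lie in $\lambda+p\ZZ^{m+3}$ form a direct summand. Since $pW_2(S)=V[S^p]$ and $[y^p]V[\eta]=V[y^{p^2}\eta]$, this summand is free on the generator $V[\eta]$. Let $\phi:F_*W_2(S)\to S$ be the projection onto it.

We have $[f]=[w^p]+[g]+V[\delta]$ with $\delta=\sum_{i=1}^{p-1}\frac1p\binom pi w^{pi}g^{p-i}$. The ideal $VW_2(S)$ has square zero, so
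\[
[f]^{p-1}=\bigl([w^p]+[g]\bigr)^{p-1}-V\bigl[f^{p(p-2)}\delta\bigr].
\]
The $w$-entry of $\lambda$ is $p-1$. The part of $[f]^{p-1}$ whose weights have $w$-entry congruent to $p-1$ modulo $p$ is $-V[f^{p(p-2)}w^{p(p-1)}g]$. The polynomial in brackets is homogeneous of the same degree as $\eta$. The coefficient of $\eta$ in it is that of $x^\gamma$ in $g^{(p-1)^2}$. Hence $\phi([f]^{p-1})\in k^*$, and we rescale $\phi$ to make it $1$. With $\theta$ the standard volume form, $\alpha(y)=\phi([f]^{p-1}y)\theta$ is a $(2,1)$-splitting of $(\spec S,\Gamma)$.

It remains to extend $\alpha$, using that $p\Gamma$ is Cartier; compare \cite[Proposition 6.4]{Yos}. Let $E$ be an effective divisor. Affine space is $F$-regular, so for small $\epsilon>0$ the maps $\CO\to F^j_*\CO(\lfloor p^{j+2}\epsilon E\rfloor)$ split for all $j\geq0$. Consider
\[
F^{e-1}:F_*W_2\CO(p\Gamma)\to F^e_*W_2\CO\bigl(q(\Gamma+\epsilon E)\bigr).
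\]
On the two quotients of the $V$-filtration, indexed by $i=0,1$, it induces the map $\CO\to F^{e-1}_*\CO(\lfloor p^{e+i}\epsilon E\rfloor)$, twisted by $p^{i+1}\Gamma$ and pushed forward by $F^{i+1}$. These are split injections of vector bundles. So $F^{e-1}$ is injective, and its cokernel is an extension of two projective $S$-modules. The ring $W_2(S)$ is Cohen--Macaulay, so for a projective $S$-module $Q$ duality gives
\[
\Ext^1_{W_2(S)}(Q,W_2\omega_S)=\Ext^1_S(Q,\omega_S)=0.
\]
Therefore $\alpha$ extends to a $(2,e)$-splitting of $(\spec S,\Gamma+\epsilon E)$ for every $e$.
\end{proof}

\section{Special Cases}\label{sec:special}
\subsection{Cox rings}
The description of $F$-split and $F$-regular Cox rings in \cite[\S7.6]{AIS} extends to all heights.

\begin{cor}
Let $Y$ be a normal projective variety such that $\Cl(Y)$ is finitely generated without $p$-torsion, and assume that its Cox ring $R(Y)$ is finitely generated. Then $\spec R(Y)$ is $n$-quasi-$F^e$-split ($n$-quasi-$F$-regular) if and only if $Y$ is.
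\end{cor}
\begin{proof}
A big open subset of the normal variety $\spec R(Y)$ is a torsor under $\spec k[\Cl(Y)]$ over the smooth locus of $Y$. Apply Theorem \ref{thm:heights}.
\end{proof}

\subsection{Complexity one}
Suppose that $\dim Y=1$. By Remark \ref{rem:codim} we may replace $Y$ by its separation, a smooth curve $C$. If $C$ is affine, then $(C,\Delta)$ is $F$-regular \cite[\S7.2]{AIS}. For projective $C$, the classification of $F$-regular torus actions in \cite[\S7.4]{AIS} excludes small primes. These exceptions disappear once all heights are allowed.

\begin{cor}
Let $X$ be a $T$-variety of complexity one, for a torus $T$. In every characteristic, $X$ is quasi-$F$-regular if and only if $C$ is affine, or $C=\PP^1$ and the orders $\mu(P)$ are $1$ outside three points, where they form one of the triples
\[
(1,*,*),\quad(2,2,*),\quad(2,3,3),\quad(2,3,4),\quad(2,3,5).
\]
\end{cor}
\begin{proof}
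By Theorem \ref{thm:heights} the question concerns $(C,\Delta)$, and we may assume that $C$ is projective. The list says that $\deg(K_C+\Delta)<0$. One-dimensional log Fano pairs are quasi-$F$-regular \cite{TWY}. Conversely, let $(C,\Delta)$ be quasi-$F$-regular and let $E$ be a point. By Remark \ref{rem:last} and Serre duality, there is $\epsilon>0$ such that $K_C-\lfloor p^i(K_C+\Delta+\epsilon E)\rfloor$ has a non-zero section for arbitrarily large $i$. Hence $\deg(K_C+\Delta)\leq-\epsilon$.
\end{proof}

Finally, the dimension in Example \ref{ex:surface} is the smallest possible.

\begin{cor}
Let $H$ be any diagonalizable group scheme and $X$ an $H$-variety with $\dim Y\leq1$. Then $X$ is $F$-split ($F$-regular) if and only if $(Y,\Delta)$ is.
\end{cor}
\begin{proof}
If $H^0(Y,\CO_Y)=k$, this is Corollary \ref{cor:complete}. Otherwise $C$ is an affine curve, so $(Y,\Delta)$ is $F$-regular. The quotient of $X$ by $H_\redu$ is then also a curve with a non-constant regular function. Its quotient pair is thus $F$-regular, and so is $X$ by Theorem \ref{thm:heights}.
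\end{proof}

\begin{thebibliography}{KTT+b}

\bibitem[AIS]{AIS} P.~Achinger, N.~Ilten and H.~S\"u\ss, \emph{$F$-split and $F$-regular varieties with a diagonalizable group action}, arXiv:1503.03116.

\bibitem[BMP+]{BMP} B.~Bhatt, L.~Ma, Z.~Patakfalvi, K.~Schwede, K.~Tucker, J.~Waldron and J.~Witaszek, \emph{Globally $+$-regular varieties and the minimal model program for threefolds in mixed characteristic}, Publ. Math. IH\'ES 138 (2023).

\bibitem[CR]{CR} J.~Carvajal-Rojas, \emph{Finite torsors over strongly $F$-regular singularities}, arXiv:1710.06887.

\bibitem[CRS]{CRS} J.~Carvajal-Rojas and A.~St\"abler, \emph{On the behavior of $F$-signatures, splitting primes, and test modules under finite covers}, arXiv:1904.10382.

\bibitem[DG]{DG} M.~Demazure and P.~Gabriel, \emph{Groupes alg\'ebriques, Tome I}, Masson and North-Holland, 1970.

\bibitem[Fed]{Fed} R.~Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. 278 (1983).

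\bibitem[Har]{Har} R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem[Hum]{Hum} J.~E.~Humphreys, \emph{Modular representations of finite groups of Lie type}, Cambridge University Press, 2006.

\bibitem[Jan]{Jan} J.~C.~Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

\bibitem[Kem]{Kem} G.~Kemper, \emph{A characterization of linearly reductive groups by their invariants}, Transform. Groups 5 (2000).

\bibitem[KTT+a]{KTTWYY2} T.~Kawakami, T.~Takamatsu, H.~Tanaka, J.~Witaszek, F.~Yobuko and S.~Yoshikawa, \emph{Quasi-$F$-splittings in birational geometry II}, arXiv:2302.13235.

\bibitem[KTT+b]{KTTWYY3} T.~Kawakami, T.~Takamatsu, H.~Tanaka, J.~Witaszek, F.~Yobuko and S.~Yoshikawa, \emph{Quasi-$F$-splittings in birational geometry III}, arXiv:2408.01921.

\bibitem[KTY]{KTY} T.~Kawakami, T.~Takamatsu and S.~Yoshikawa, \emph{Fedder type criteria for quasi-$F$-splitting II}, arXiv:2511.17270.

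\bibitem[MR]{MR} V.~B.~Mehta and A.~Ramanathan, \emph{Frobenius splitting and cohomology vanishing for Schubert varieties}, Ann. of Math. 122 (1985).

\bibitem[SS]{SS} K.~Schwede and K.~E.~Smith, \emph{Globally $F$-regular and log Fano varieties}, Adv. Math. 224 (2010).

\bibitem[Sum]{Sum} H.~Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. 14 (1974).

\bibitem[TWY]{TWY} H.~Tanaka, J.~Witaszek and F.~Yobuko, \emph{Quasi-$F^e$-splittings and quasi-$F$-regularity}, arXiv:2404.06788.

\bibitem[TY]{TY} T.~Takamatsu and S.~Yoshikawa, \emph{Quasi-$F^\infty$-split height versus quasi-$F$-regular height for rational double points and graded rings}, arXiv:2601.03491.

\bibitem[Via]{Via} C.~Vial, \emph{Fundamental group schemes of globally $F$-regular varieties}, arXiv:2607.26785.

\bibitem[Wat]{Wat} K.-i.~Watanabe, \emph{$F$-regular and $F$-pure normal graded rings}, J. Pure Appl. Algebra 71 (1991).

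\bibitem[Yob]{Yob} F.~Yobuko, \emph{Quasi-Frobenius splitting and lifting of Calabi--Yau varieties in characteristic $p$}, Math. Z. 292 (2019).

\bibitem[Yos]{Yos} S.~Yoshikawa, \emph{Fedder-type criterion for quasi-$F^e$-splitting and quasi-$F$-regularity}, arXiv:2505.09015.

\end{thebibliography}
\end{document}
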